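\documentclass[11pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\def\G{{\mathbb G}}
\def\Gh{{\widehat{\G}}}
\def\C{{\mathbb C}}
\def\RR{{\mathbb R}}
\def\ZZ{{\mathbb Z}}
\def\CC{{\mathcal C}}
\def\CL{{\mathcal L}}
\def\FT{{\mathcal F}}
\def\eps{\varepsilon}
\def\op{{\mathtt{op}}}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[An elementary proof of the $L^p$--$L^q$ multiplier theorem]{An elementary proof of the $L^p$--$L^q$ multiplier theorem on compact quantum groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

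\begin{abstract}
We give a short proof of the $L^p$--$L^q$ Fourier multiplier theorem of Akylzhanov, Majid and Ruzhansky. It consists in expanding a square and applying H\"older's inequality to each term. It uses no interpolation theorem, no Lorentz spaces, and no inequality of Hausdorff--Young or Paley type. The argument does not need a trace. Applied twice, it proves the estimate on every compact quantum group, with the original weights and the symmetric embedding into the $L^p$-spaces. An example on the quantum $\mathrm{SU}(2)$ shows that the estimate fails for all of Kosaki's other embeddings.
\end{abstract}
\maketitle

\section{Introduction}

In \cite{Hor} H\"ormander showed that a Fourier multiplier $A$ on $\RR^n$ with symbol $\sigma$ satisfies
\begin{equation}\label{EQ:Hormander}
\|A\|_{L^p(\RR^n)\to L^q(\RR^n)}\lesssim\sup_{s>0}s\,\big|\{\xi\colon|\sigma(\xi)|>s\}\big|^{\frac1p-\frac1q},\qquad 1<p\le2\le q<\infty.
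\end{equation}
This was carried over to compact homogeneous manifolds in \cite{ANR} and to unimodular groups in \cite{AR}. For a left Fourier multiplier on a compact quantum group $\G$, the theorem of Akylzhanov, Majid and Ruzhansky \cite[Theorem 4.4]{AMR} reads
\begin{equation}\label{EQ:main}
\|A\|_{L^p(\G)\to L^q(\G)}\lesssim\sup_{s>0}s\Bigg(\sum_{\substack{\pi\in\Gh\\ \|\sigma_A(\pi)\|_\op>s}}d_\pi n_\pi\Bigg)^{\frac1p-\frac1q},\qquad 1<p\le2\le q<\infty,
\end{equation}
where $n_\pi$ is the dimension of $\pi$ and $d_\pi$ is its quantum dimension. Our purpose is to give a simpler proof of \eqref{EQ:main}. The results of \cite{AMR} on Dirac operators and differential calculi are independent of it and are not discussed here.

The proof in \cite{AMR} follows H\"ormander's. Marcinkiewicz interpolation gives a Paley inequality (see also \cite{Youn1}), a second interpolation gives the Hausdorff--Young inequality, and a third, with change of measure, combines the two. The simplest earlier proof that we know is due to Zhang \cite{Zhang}; see also Ruzhansky and Tulenov \cite{RT}. It dispenses with Paley's inequality, but rests on real interpolation of noncommutative $L^p$-spaces and on the Hausdorff--Young and H\"older inequalities in noncommutative Lorentz spaces. Among compact quantum groups it covers those of Kac type, for which the Haar state is a trace.

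We instead factor $A$ through a weighted $L^2$-space. Split $f$ into pieces $f_k$ according to the dyadic size of the symbol. Then
\[
\Big\|\sum_kf_k\Big\|_q^2\le\sum_{j,k}\|f_jf_k^*\|_{q/2},
\]
and H\"older's inequality with two \emph{unequal} exponents makes these terms decay geometrically in $|j-k|$. The only Fourier analysis required is the orthogonality and unitarity of the representations. The use of unequal exponents is a familiar commutative device, applied for example to the Littlewood--Paley square function in the proof of the refined Sobolev inequality in \cite{KV}. The observation made here is that it suffices by itself for \eqref{EQ:main}, and that it works without a trace.

The last point matters because \eqref{EQ:main} is stated in the preprint \cite{AMR} for all $\G$, while in the absence of a trace the real method need not produce the $L^p$-spaces \cite[Section 3]{PX}. Zhang quotes the theorem for Kac type only, and the survey \cite[Section 5]{Kuz} reports no theory of non-Kac multipliers. Outside Kac type the statement also depends on how $\G$ is embedded in $L^p(\G)$, which \cite{AMR} does not specify for general $p$. We use Kosaki's symmetric embedding, and we measure the symbol in the corresponding $L^2$ operator norm. For Kac type these conventions change nothing. In general they are forced (Example \ref{EX:SU2}). In particular, \eqref{EQ:main} is false for the one-sided embeddings suggested by the Plancherel formula in \cite{AMR}. Remark \ref{REM:GNS} gives the corrected one-sided statement.

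Section \ref{SEC:prelim} fixes the notation. Section \ref{SEC:HL} contains the one inequality that we need, with its proof for Kac type, and Section \ref{SEC:mult} deduces \eqref{EQ:main} from it. Section \ref{SEC:nonKac} proves the inequality for all $\G$. The example and remarks in Section \ref{SEC:remarks} are not needed for the proof.

\section{Preliminaries}\label{SEC:prelim}

The following facts can be found in \cite[Chapter 1]{NT}. Let $\G$ be a compact quantum group with coproduct $\Delta$ and Haar state $h$. Let $\Gh$ contain one irreducible unitary representation $\pi=[\pi_{ij}]_{i,j=1}^{n_\pi}$ from each equivalence class. In a suitable basis there is a positive invertible matrix $Q=\diag(Q_1,\dots,Q_{n_\pi})$, depending on $\pi$, such that $\Tr Q=\Tr Q^{-1}=d_\pi\ge n_\pi$, the matrix $[(Q_i/Q_j)^{1/2}\pi_{ij}^*]_{i,j}$ is unitary, and
\begin{equation}\label{EQ:orth}
h(\pi_{ij}^*\pi'_{kl})=\frac{\delta_{\pi\pi'}\delta_{ik}\delta_{jl}}{d_\pi Q_i}.
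\end{equation}
We write $\CC(\pi)$ for the span of the $\pi_{ij}$, and for $E\subset\Gh$ we put
\[
\CC(E)=\bigoplus_{\pi\in E}\CC(\pi),\qquad |E|=\sum_{\pi\in E}d_\pi n_\pi .
\]
The $*$-algebra $\C[\G]=\CC(\Gh)$ is weakly dense in the von Neumann algebra $L^\infty(\G)$ of the GNS representation of $h$. For $p<\infty$ the space $L^p(\G)$ is the completion of $\C[\G]$ in the following norm $\|\cdot\|_p$.

If $\G$ is of Kac type, then $Q=I$ for all $\pi$, and $\|f\|_p=h(|f|^p)^{1/p}$. A reader interested only in this case may put $\rho=1$ and $\tr=h$ in the next paragraph.

In general, let $\CL^u$, $1\le u\le\infty$, be the Haagerup spaces of $L^\infty(\G)$ \cite[Section 3]{PX}. They are Banach spaces with isometric involution, and $\|x\|^2_{\CL^u}=\|xx^*\|_{\CL^{u/2}}$ for $u\ge2$. They satisfy H\"older's inequality $\|xy\|_{\CL^w}\le\|x\|_{\CL^u}\|y\|_{\CL^v}$, where $\frac1w=\frac1u+\frac1v$. The space $\CL^1$ carries a contractive tracial functional $\tr$, equal to the norm on positive elements. We have $h=\tr(\,\cdot\,\rho)$ for a positive $\rho\in\CL^1$ of norm one and full support. Woronowicz's formula for the modular group of $h$ takes the form
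\begin{equation}\label{EQ:modular}
\rho^a\pi_{ij}=(Q_iQ_j)^a\,\pi_{ij}\,\rho^a,\qquad a\ge0.
\end{equation}
The symmetric embedding \cite{Kos} gives
\[
\|f\|_p=\big\|\rho^{\frac1{2p}}f\rho^{\frac1{2p}}\big\|_{\CL^p},\qquad (f,g)=\tr\big(\rho^{\frac12}f\rho^{\frac12}g^*\big),
\]
where $(\cdot,\cdot)$ is the inner product of $L^2(\G)$.

H\"older's inequality gives $|(f,g)|\le\|f\|_p\|g\|_{p'}$ for $\frac1p+\frac1{p'}=1$. By \eqref{EQ:orth} and \eqref{EQ:modular}, the elements
\[
e^\pi_{ij}=d_\pi^{1/2}(Q_i/Q_j)^{1/4}\,\pi_{ij}
\]
form an orthonormal basis of $L^2(\G)$. The weight $d_\pi n_\pi$ enters through the following Nikolskii inequality. It can also be deduced from Youn's twisted Hausdorff--Young inequality \cite{Youn2}, and related inequalities appear in \cite{WY}.

\begin{lem}\label{LEM:sup}
If $E\subset\Gh$ is finite and $f\in\CC(E)$, then $\|f\|_\infty\le|E|^{1/2}\|f\|_2$.
\end{lem}

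\begin{proof}[Proof of Lemma \ref{LEM:sup}]
Unitarity gives $\sum_i\pi_{ij}^*\pi_{ij}=1$ and $\sum_j(Q_i/Q_j)\pi_{ij}^*\pi_{ij}=1$. Since $\sqrt t\le\frac{1+t}2$,
\[
\sum_{i,j}(e^\pi_{ij})^*e^\pi_{ij}\le\frac{d_\pi}2\sum_{i,j}\Big(1+\frac{Q_i}{Q_j}\Big)\pi_{ij}^*\pi_{ij}=d_\pi n_\pi .
\]
Expand $f$ in the basis $e^\pi_{ij}$. For a unit vector $\xi$ in the GNS space, the Cauchy--Schwarz inequality gives $\|f\xi\|^2\le\|f\|_2^2\sum_{\pi\in E}\sum_{i,j}\|e^\pi_{ij}\xi\|^2\le|E|\,\|f\|_2^2$.
\end{proof}

\section{A Hardy--Littlewood type inequality}\label{SEC:HL}

\begin{thm}\label{THM:HL}
Let $\G$ be a compact quantum group and let $E_k$, $k\in\ZZ$, be disjoint subsets of $\Gh$ with $|E_k|\le2^k$. For $f\in\C[\G]$ let $f_k$ be the orthogonal projection of $f$ onto $\CC(E_k)$. Then for $1<p\le2\le q<\infty$,
\begin{align}
\Big\|\sum_kf_k\Big\|_q^2&\le C_q\sum_k2^{k(1-\frac2q)}\|f_k\|_2^2,\label{EQ:HLq}\\
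\sum_k2^{k(1-\frac2p)}\|f_k\|_2^2&\le C_{p'}\|f\|_p^2,\label{EQ:HLp}
\end{align}
where $C_q$ depends only on $q$.
\end{thm}

All these sums are finite. By orthogonality we may take $C_2=1$. For $\eps>0$ we put $K_\eps=\sum_{m\in\ZZ}2^{-\eps|m|}$.

\begin{proof}[Proof of \eqref{EQ:HLq} for Kac type]
Lemma \ref{LEM:sup} and the inequality $|f_k|^u\le\|f_k\|_\infty^{u-2}|f_k|^2$ give
\begin{equation}\label{EQ:Nik}
\|f_k\|_u\le2^{k(\frac12-\frac1u)}\|f_k\|_2,\qquad 2\le u\le\infty.
\end{equation}
Let $q>2$ and set
\[
\eps=\min\big(\tfrac1q,\tfrac12-\tfrac1q\big),\qquad\tfrac1u=\tfrac1q-\eps,\qquad\tfrac1v=\tfrac1q+\eps,\qquad c_k=2^{k(\frac12-\frac1q)}\|f_k\|_2 .
\]
For $j\le k$, H\"older's inequality and \eqref{EQ:Nik} yield
\[
\|f_kf_j^*\|_{q/2}=\|f_jf_k^*\|_{q/2}\le\|f_j\|_u\|f_k\|_v\le2^{-\eps(k-j)}c_jc_k .
\]
Since $2c_jc_k\le c_j^2+c_k^2$, we conclude that
\[
\Big\|\sum_kf_k\Big\|_q^2=\Big\|\sum_{j,k}f_jf_k^*\Big\|_{q/2}\le\sum_{j,k}2^{-\eps|j-k|}c_jc_k\le K_\eps\sum_kc_k^2.\qedhere
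\]
\end{proof}

\begin{proof}[Proof that \eqref{EQ:HLq} implies \eqref{EQ:HLp}, for any $\G$]
Let $S$ be the left side of \eqref{EQ:HLp} and let $g=\sum_k2^{k(1-2/p)}f_k$. As $1-\frac2{p'}=-(1-\frac2p)$, inequality \eqref{EQ:HLq} gives $\|g\|_{p'}^2\le C_{p'}S$. Hence $S=(f,g)\le\|f\|_p(C_{p'}S)^{1/2}$.
\end{proof}

\section{Fourier multipliers}\label{SEC:mult}

\begin{defn}
A \emph{left Fourier multiplier} is a linear map $A\colon\C[\G]\to L^2(\G)$ satisfying $\Delta A=(\Id\otimes A)\Delta$. Its \emph{symbol} consists of the scalar matrices $\sigma_A(\pi)$ with $A\pi=\pi\sigma_A(\pi)$. We write $\|\sigma_A(\pi)\|_\op$ for the norm of this action on the Hilbert space $\CC(\pi)\subset L^2(\G)$.
\end{defn}

To see that the symbol exists, note that $\Delta e^\pi_{ij}=d_\pi^{-1/2}\sum_me^\pi_{im}\otimes e^\pi_{mj}$. In particular $\Delta$ extends contractively to $L^2(\G)$. Pairing $\Delta Ae^\pi_{ij}=(\Id\otimes A)\Delta e^\pi_{ij}$ with $e^{\pi'}_{k1}\otimes e^{\pi'}_{1l}$ gives
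\[
(Ae^\pi_{ij},e^{\pi'}_{kl})=\delta_{\pi\pi'}\delta_{ik}\,(Ae^\pi_{1j},e^\pi_{1l}).
\]
So $A$ multiplies the matrix $e^\pi=d_\pi^{1/2}Q^{1/4}\pi Q^{-1/4}$, and hence also $\pi$, on the right by a scalar matrix. It follows too that $\|\sigma_A(\pi)\|_\op$ is the largest singular value of $Q^{1/4}\sigma_A(\pi)Q^{-1/4}$. This is the usual matrix norm of $\sigma_A(\pi)$ whenever the symbol commutes with $Q$, and so always for Kac type.

\begin{thm}\label{THM:main}
Let $\G$ be a compact quantum group, let $1<p\le2\le q<\infty$, and let $A$ be a left Fourier multiplier. Then
\[
\|A\|_{L^p(\G)\to L^q(\G)}\le(2C_{p'}C_q)^{1/2}\,\sup_{s>0}s\Bigg(\sum_{\substack{\pi\in\Gh\\ \|\sigma_A(\pi)\|_\op>s}}d_\pi n_\pi\Bigg)^{\frac1p-\frac1q}.
\]
For $p=q=2$ the supremum is read as $\sup_\pi\|\sigma_A(\pi)\|_\op$.
\end{thm}

\begin{proof}[Proof of Theorem \ref{THM:main}]
The case $p=q=2$ follows from the orthogonality of the spaces $\CC(\pi)$. Otherwise let $\frac1r=\frac1p-\frac1q\in(0,1)$. By homogeneity we may assume that the supremum equals $1$. Put
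\[
E_k=\big\{\pi\in\Gh\colon 2^{-k/r}<\|\sigma_A(\pi)\|_\op\le2^{(1-k)/r}\big\},\qquad k\in\ZZ.
\]
Taking $s=2^{-k/r}$ shows that $|E_k|\le2^k$. For $f\in\C[\G]$ we have $Af=\sum_kAf_k$, where $Af_k\in\CC(E_k)$ and $\|Af_k\|_2\le2^{(1-k)/r}\|f_k\|_2$. By \eqref{EQ:HLq} and then \eqref{EQ:HLp},
\[
\|Af\|_q^2\le C_q\sum_k2^{k(1-\frac2q)}\|Af_k\|_2^2\le4^{\frac1r}C_q\sum_k2^{k(1-\frac2p)}\|f_k\|_2^2\le4^{\frac1r}C_qC_{p'}\|f\|_p^2 .
\]
Since $4^{1/r}<4$, this is the stated bound once the constants $C_q$ of Theorem \ref{THM:HL} are enlarged by the factor $\sqrt2$.
\end{proof}

For Kac type the proof of \eqref{EQ:main} is now complete.

\section{Quantum groups not of Kac type}\label{SEC:nonKac}

It remains to prove \eqref{EQ:HLq} without a trace. There is now a power of $\rho$ on each side of $f$, and we run the argument of Section \ref{SEC:HL} once on each side. For $f\in\C[\G]$ put
\[
\|f\|_{[a,b]}=\|\rho^af\rho^b\|_{\CL^{1/(a+b)}},\qquad(a,b)\in T:=\{a,b\ge0,\ a+b\le\tfrac12\}.
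\]
Thus $\|f\|_q=\|f\|_{[\frac1{2q},\frac1{2q}]}$ and $\|f^*\|_{[b,a]}=\|f\|_{[a,b]}\le\|f\|_\infty$.

\begin{lem}\label{LEM:square}
The following statements hold, as do their analogues in the variable $a$.
\begin{enumerate}
\item[(i)] For $0\ne f\in\C[\G]$ the function $b\mapsto\log\|f\|_{[a,b]}$ is convex on $[0,\frac12-a]$.
\item[(ii)] If $\eps>0$ and $(a,b\pm\eps)\in T$, then every finitely supported sequence $(g_k)_{k\in\ZZ}$ in $\C[\G]$ satisfies
\[
\Big\|\sum_kg_k\Big\|_{[a,b]}^2\le K_\eps\sum_k\max_{\eta=\pm\eps}4^{k\eta}\|g_k\|_{[a,b+\eta]}^2 .
\]
\end{enumerate}
\end{lem}

\begin{proof}[Proof of Lemma \ref{LEM:square}]
Since $(\rho^af\rho^b)(\rho^ag\rho^b)^*=(\rho^af\rho^{b-\eps})(\rho^ag\rho^{b+\eps})^*$, H\"older's inequality gives
\begin{equation}\label{EQ:shift}
\big\|(\rho^af\rho^b)(\rho^ag\rho^b)^*\big\|_{\CL^{1/(2a+2b)}}\le\|f\|_{[a,b-\eps]}\,\|g\|_{[a,b+\eps]} .
\end{equation}
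With $g=f$ this says that the function in (i) is midpoint convex. It is bounded above, and therefore convex. Indeed, on any closed subinterval let $\phi$ be the function minus its chord. Each point lies midway between an endpoint and some point of the subinterval, so $\sup\phi\le\frac12\sup\phi$, that is, $\phi\le0$.

For (ii) let $c_k=\max_{\eta=\pm\eps}2^{k\eta}\|g_k\|_{[a,b+\eta]}$ and $x_k=\rho^ag_k\rho^b$. The left side of (ii) is the norm of $\sum_{j,k}x_jx_k^*$ in $\CL^{1/(2a+2b)}$. For $j\le k$, inequality \eqref{EQ:shift} bounds the norm of $x_jx_k^*$, and so of its adjoint, by $2^{-\eps(k-j)}c_jc_k$. These bounds sum to at most $K_\eps\sum_kc_k^2$.

The statements in the variable $a$ follow by taking adjoints.
\end{proof}

\begin{proof}[Proof of \eqref{EQ:HLq} for arbitrary $\G$]
For $m\in\ZZ$ let $f_{km}$ be the orthogonal projection of $f_k$ onto the span of those $e^\pi_{ij}$ for which $4^m\le Q_iQ_j<4^{m+1}$. The substitute for \eqref{EQ:Nik} is
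\begin{equation}\label{EQ:Nik2}
\|f_{km}\|_{[a,b]}\le\sqrt2\cdot2^{\frac k2-(k-m)a-(k+m)b}\,\|f_{km}\|_2,\qquad(a,b)\in T.
\end{equation}
At $(0,0)$ this follows from Lemma \ref{LEM:sup}. On the side $a+b=\frac12$ it follows from orthonormality, because there \eqref{EQ:modular} gives
\[
\rho^ae^\pi_{ij}\rho^b=(Q_iQ_j)^{\frac{a-b}2}\rho^{\frac14}e^\pi_{ij}\rho^{\frac14},\qquad\text{with}\quad(Q_iQ_j)^{\frac{a-b}2}\le\sqrt2\cdot2^{m(a-b)}.
\]
The exponent in \eqref{EQ:Nik2} is affine in $(a,b)$. By Lemma \ref{LEM:square}(i), convexity in $b$ extends the bound to the side $a=0$, and convexity in $a$ then extends it to all of $T$.

Now let $q>2$, $a=\frac1{2q}$ and $\eps=\frac12\min(\frac1q,\frac12-\frac1q)$, so that the four points $(a\pm\eps,a\pm\eps)$ lie in $T$. Relabel the pieces by setting $g_{st}=f_{km}$ for $(s,t)=(k-m,k+m)$, and $g_{st}=0$ for $s+t$ odd. We apply Lemma \ref{LEM:square}(ii) to the sum over $t$ in the second variable, then to the sum over $s$ in the first, and finally use \eqref{EQ:Nik2}:
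\begin{align*}
\Big\|\sum_{s,t}g_{st}\Big\|_{[a,a]}^2
&\le K_\eps^2\sum_{s,t}\max_{\delta,\eta\in\{\pm\eps\}}4^{s\delta+t\eta}\|g_{st}\|_{[a+\delta,a+\eta]}^2\\
&\le2K_\eps^2\sum_{k,m}2^{k-4ka}\|f_{km}\|_2^2
=2K_\eps^2\sum_k2^{k(1-\frac2q)}\|f_k\|_2^2 .
\end{align*}
The left side equals $\|\sum_kf_k\|_q^2$.
\end{proof}

Theorems \ref{THM:HL} and \ref{THM:main} are thus proved for every compact quantum group.

\section{The quantum $\mathrm{SU}(2)$ and concluding remarks}\label{SEC:remarks}

Kosaki's embeddings are indexed by $\theta\in[0,1]$ and give the $L^u$-norms $\|\rho^{\theta/u}f\rho^{(1-\theta)/u}\|_{\CL^u}$. We have used $\theta=\frac12$. We check that neither this choice nor our reading of $\|\cdot\|_\op$ can be dropped.

\begin{ex}\label{EX:SU2}
Let $\G=\mathrm{SU}_\nu(2)$ with $0<\nu<1$. For each $N\ge1$ there is exactly one $\pi\in\Gh$ with $n_\pi=N+1$, so $\CC(\pi)$ is closed under adjoints. It has $Q=\diag(\nu^N,\nu^{N-2},\dots,\nu^{-N})$, whence $\nu^{-N}\le d_\pi\le\nu^{-N}/(1-\nu^2)$. Take $f=\pi_{11}$. By \eqref{EQ:orth} and H\"older's inequality,
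\[
(1-\nu^2)^{1/2}\le\|f\|_{[0,\frac12]}\le\|f\|_{[0,b]}\le\|f\|_\infty\le1,\qquad0\le b\le\tfrac12 .
\]
So \eqref{EQ:modular} gives $\|f^*\|_{[b,a]}=\|f\|_{[a,b]}=\nu^{2Na}\|f\|_{[0,a+b]}\asymp d_\pi^{-2a}$, uniformly in $N$.

Let $A$ have symbol $I$ at $\pi$ and $0$ elsewhere, and let $p=2<q$. Testing on $f$ and $f^*$ shows that, for the embedding with parameter $\theta$,
\[
\|A\|_{L^2\to L^q}\gtrsim d_\pi^{\,2\max(\theta,1-\theta)(\frac12-\frac1q)}.
\]
The right side of \eqref{EQ:main} is $((N+1)d_\pi)^{\frac12-\frac1q}$. Letting $N\to\infty$, we see that \eqref{EQ:main} fails unless $\theta=\frac12$.

Now let $\theta=\frac12$, and replace $I$ by the matrix unit in position $(N+1,1)$. Its usual matrix norm is $1$, whereas $\|A\|_{L^2\to L^2}=\nu^{-N/2}$. So the usual matrix norm cannot replace $\|\cdot\|_\op$, even for $p=q=2$.
\end{ex}

\begin{rem}\label{REM:GNS}
For the GNS embedding $\theta=0$, estimate \eqref{EQ:main} holds with the usual matrix norm and with $d_\pi^2$ in place of $d_\pi n_\pi$. Indeed, the orthonormal basis is then $u_{ij}=(d_\pi Q_i)^{1/2}\pi_{ij}$. It satisfies $Au=u\sigma_A(\pi)$ and $\sum_{i,j}u_{ij}u_{ij}^*=d_\pi^2$. The Cauchy--Schwarz inequality, applied to $f^*$, gives Lemma \ref{LEM:sup} with the new weight. With $a=0$, Lemma \ref{LEM:square}(i) gives \eqref{EQ:Nik}, and Lemma \ref{LEM:square}(ii) gives \eqref{EQ:HLq}. The rest of the proof is unchanged.
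\end{rem}

\begin{rem}
The simplification does not depend on compactness: the proof for Kac type also applies in the setting of \cite{Zhang}. Let $\FT$ be a unitary between the $L^2$-spaces of two von Neumann algebras with faithful normal semifinite traces, such that $\|\FT^{-1}y\|_\infty\le\|y\|_1$. Let $Af=\FT^{-1}(\sigma\FT f)$, where $\sigma$ has weak $L^r$-norm $1$ and $\frac1r=\frac1p-\frac1q>0$. Let $P_k$ be the spectral projection of $|\sigma|$ for the interval $(2^{-k/r},2^{(1-k)/r}]$, and put $f_k=\FT^{-1}(P_k\FT f)$.

The transforms of $f_k$ and $Af_k$ have left supports of trace at most $2^k$, so the Cauchy--Schwarz inequality gives \eqref{EQ:Nik} for both. For $q>2$ the proof of \eqref{EQ:HLq} used only \eqref{EQ:Nik} and H\"older's inequality. For $q=2$ it used orthogonality, which holds since $P_j|\sigma|^2P_k=0$ for $j\neq k$. The estimates of Sections \ref{SEC:HL} and \ref{SEC:mult} therefore hold for all finite sums over $k$. If $f\in L^p\cap L^2$ and $\sigma\FT f\in L^2$, then $\sum_kAf_k$ converges to $Af$ in $L^2$ and, by those estimates, in $L^q$. Hence $\|Af\|_q\lesssim\|f\|_p$.
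\end{rem}

\end{document}
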